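\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Paths}{\mathit{Paths}}
\newcommand{\Acc}{\mathit{AccPaths}}
\newcommand{\Prob}{\mathit{Prob}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\jump}{\mathit{jump}}
\newcommand{\cut}{\mathit{cut}}
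\newcommand{\loc}[1]{\langle #1\rangle}
\newcommand{\medge}{\stackrel{p,X}{\hookrightarrow}}

\begin{document}

\title[Checking CTMCs Against Timed Automata by Cutting Paths]
{Checking Markov Chains Against Timed Automata\\ by Cutting Paths: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{continuous-time Markov chains, deterministic timed automata,
region graph, piecewise deterministic Markov processes}

\begin{abstract}
Chen, Han, Katoen and Mereacre showed that the probability with which a
deterministic timed automaton accepts a path of a finite continuous-time
Markov chain is a reachability probability in a piecewise deterministic Markov
process, and is given by the least solution of a system of Volterra integral
equations. We give a short, self-contained proof for any number of clocks and
for both finite and Muller acceptance. Each path of the chain is cut at the
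moments when the clocks change region. One substitution in one integral shows
that the result is the embedded process of their construction, and the theorem
for finite acceptance follows at once. Muller acceptance needs one further
application of L\'evy's zero--one law. The graph criteria for qualitative
verification and the linear equations for a single clock follow as well.
\end{abstract}

\maketitle

\section{Introduction}

A continuous-time Markov chain (CTMC) describes a system that moves between
states after exponentially distributed delays. Requirements on the timing of a
whole execution can be written as a deterministic timed automaton (DTA)
\cite{AD94}, which reads the state labels and measures the delays with clocks.
Verifying a CTMC $\mC$ against a DTA $\mA$ means determining the probability
that $\mA$ accepts a random path of $\mC$.

The basic theorem on this problem is due to Chen, Han, Katoen and Mereacre
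\cite{CHKM11}. They read the region graph of the product $\mC\otimes\mA$ as a
piecewise deterministic Markov process (PDP) \cite{Dav93}. The acceptance
probability then equals the probability that the embedded discrete-time
process of this PDP reaches a set of vertices, which is the least solution of
a system of integral equations. The target consists of the accepting vertices
under finite acceptance, and of the accepting bottom strongly connected
components (BSCCs) under Muller acceptance.

The two sides of this theorem take different steps. The chain moves once per
sojourn, while the embedded process also moves whenever the clocks enter a new
region. We remove the mismatch on the paths themselves, before any probability
is computed.

\begin{exa}
A server has to answer each request within $2$ time units and to empty its
queue within $10$. A DTA checks these deadlines with clocks $x$ and $y$.
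Suppose that the chain enters a state with $x=0.5$ and $y=3.2$ and stays there
for $1.2$ time units. The region changes when $x$ reaches $1$, and again when
$y$ reaches $4$. We cut the sojourn into pieces of lengths $0.5$, $0.3$ and
$0.4$. The automaton is unaffected, since it sees only their sum. The law of
the future is unaffected too, since what remains of an exponential delay after
a cut is again exponential.
\end{exa}

The proof is organized as follows.
\begin{enumerate}
\item The run of $\mA$ is an iteration of a Borel map, so acceptance is a
measurable event (Lemma~\ref{lem:meas}).
\item Cutting a random path of $\mC$ produces the embedded process of the PDP
(Lemma~\ref{lem:cut}). Acceptance and reachability thereby become the same
event, which settles finite acceptance (Theorem~\ref{thm:fin}).
\item A long sojourn leads to a vertex where clock values no longer matter.
Hence the process ends up in a BSCC and visits all of it
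(Lemma~\ref{lem:bscc}), which settles Muller acceptance
(Theorem~\ref{thm:muller}).
\end{enumerate}
This proves Theorems 3.2, 3.10, 4.3 and 5.3 of \cite{CHKM11}, without using any
result of that paper. We also derive its single-clock equations and its
qualitative criteria. We do not revisit its approximation by partial
differential equations or its complexity bound. Two definitions in
\cite{CHKM11} need a small correction for the theorems to hold;
Remarks~\ref{rem:rate} and~\ref{rem:muller} give the corrections, with
counterexamples to the literal readings.

\subsection*{Related work}
The proof in \cite{CHKM11} decomposes the accepted paths into cylinder sets,
with a case distinction on the guards. It then compares two systems of
integral equations by an induction that reassembles integrals along chains of
regions. The Muller case is argued by analogy with finite Markov chains.
Fu \cite{Fu13} found an error in the measurability argument. He reproved
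measurability and the integral equations of the product under finite
acceptance, by decomposing the accepted paths into polyhedra and covering these
with cubes. Those equations range over whole sojourns, so the passage to the
region graph remains a separate step. Lemma~\ref{lem:cut} makes both the
decomposition and the comparison of equations unnecessary.

Br\'azdil et al.\ \cite{BKKKR11} treat the product of a semi-Markov process and
a DTA as a Markov chain on a general state space, observed at its jumps, and
study the BSCCs of its region graph with ergodic theory. We share their view of
the product. Restarting a process between two jumps is also a classical
device, found in Davis's theory of PDPs \cite{Dav93}.

The observation that a long delay erases the clock values comes from work on
reactive stochastic timed automata \cite{BBJM12,BBB14}. Bertrand, Bouyer,
Brihaye and Carlier \cite{BBBC18} shortened that argument with a general theory
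of abstractions and finite attractors, building on \cite{ABM07}. Their theory
covers CTMCs against Muller DTA and is the simplest earlier treatment of that
case known to us. Lemma~\ref{lem:bscc} uses the same observation. What we save
is the surrounding theory: the cut process itself visits the vertex at which
all clocks are large, so no abstraction has to be proved sound and no graph of
an attractor has to be built. The single-clock case goes back to Donatelli,
Haddad and Sproston \cite{DHS09}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the models and proves two standard facts about
Markov processes. Section~\ref{sec:product} constructs the embedded process and
proves the cutting lemma. Sections~\ref{sec:fin} and~\ref{sec:muller} treat
finite and Muller acceptance, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Continuous-time Markov chains}

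\begin{defi}[CTMC]
A \emph{CTMC} $\mC=(S,\mathit{AP},L,s_0,\bP,E)$ has a finite state set $S$, a
finite set $\mathit{AP}$ of propositions, a labeling $L:S\to2^{\mathit{AP}}$,
an initial state $s_0$, a stochastic matrix $\bP$ and exit rates
$E:S\to\mathbb{R}_{>0}$.
\end{defi}

A \emph{path} is an infinite sequence $\rho=s_0t_0s_1t_1\cdots$, starting in any
state, with $t_i>0$ and $\bP(s_i,s_{i+1})>0$. The set $\Paths(s)$ of paths from
$s$ carries the $\sigma$-algebra generated by the coordinates and the usual
measure $\Pr_s$ \cite{BHHK03}. It gives the cylinder set with states
$s=s_0,\dots,s_n$ and $t_i\in I_i$ the probability
$\prod_{i<n}\bP(s_i,s_{i+1})\int_{I_i}E(s_i)e^{-E(s_i)t}\,dt$. We write $\Ex_s$
for its expectation and $\Pr^{\mC}$ for the measure at the initial state. For
measurable $h\ge0$,
\begin{equation}\label{eq:first}
\Ex_s[h(\rho)]=\sum_{s'}\bP(s,s')\int_0^\infty E(s)e^{-E(s)t}\,
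\Ex_{s'}[h(s\,t\,\rho')]\,dt ,
\end{equation}
where $\rho'$ ranges over $\Paths(s')$. Indeed, the two sides define
probability measures that agree on cylinder sets.

\subsection{Deterministic timed automata}

Let $\mX$ be a finite set of clocks. A \emph{valuation} is a map
$\eta:\mX\to\mathbb{R}_{\ge0}$. The valuation $\eta+t$ adds $t$ to every clock,
and $\eta[X:=0]$ resets the clocks in $X$. A \emph{guard} is a conjunction of
constraints $x\bowtie k$ with $k\in\mathbb{N}$ and
${\bowtie}\in\{<,\le,>,\ge\}$.

\begin{defi}[DTA]
A \emph{DTA} $\mA$ has a finite set $Q$ of locations, an initial location $q_0$,
and finitely many edges $q\xrightarrow{a,g,X}q'$, where
$a\in2^{\mathit{AP}}$, $g$ is a guard and $X\subseteq\mX$. For each $q$, $a$ and
$\eta$, at most one edge from $q$ with letter $a$ is \emph{enabled}, that is,
has $\eta\models g$. The DTA is \emph{complete} if there is always exactly one.
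\end{defi}

On a path $s_0t_0s_1\cdots$ the automaton starts from $q_0$ and
$\eta_0=\vec0$. In step $i$ it takes the edge
$q_i\xrightarrow{L(s_i),g,X}q_{i+1}$ enabled at $\eta_i+t_i$ and sets
$\eta_{i+1}=(\eta_i+t_i)[X:=0]$. It stops if there is no such edge. Under
\emph{finite acceptance}, given by $Q_F\subseteq Q$, the path is accepted if
some $q_i$ lies in $Q_F$. Under \emph{Muller acceptance}, given by
$Q_\mF\subseteq2^Q$, it is accepted if the run is infinite and the set of
locations occurring infinitely often belongs to $Q_\mF$. The set of accepted
paths from the initial state is $\Paths^{\mC}(\mA)$.

We assume from now on that $\mA$ is complete. This loses nothing: the
valuations that enable no edge form a finite disjoint union of guards, and
sending them to a new rejecting sink does not change $\Paths^{\mC}(\mA)$. An
initial distribution for $\mC$ is handled by linearity. A state of rate $0$,
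whose label is never read because it is never left, is handled by giving it
rate $1$ and a new label that leads to the sink.

\subsection{Discrete-time Markov processes}

Let $K$ be a Markov kernel on a measurable space $\bS$, and write
$(Kf)(\xi)=\int f(\xi')K(\xi,d\xi')$. Random sequences $\xi_0\xi_1\cdots$, one
for each starting point $\xi_0=\xi$, form a \emph{Markov process with kernel
$K$} if
\begin{equation}\label{eq:markov}
{\Pr}_\xi(\xi_1\in A_1,\dots,\xi_n\in A_n)=\int_{A_1}K(\xi,d\xi')\,
{\Pr}_{\xi'}(\xi_1\in A_2,\dots,\xi_{n-1}\in A_n)
\end{equation}
for all $n\ge1$ and measurable $A_1,\dots,A_n$. For measurable $T$, let
$\Prob(\xi,T)$ be the probability that $\xi_n\in T$ for some $n\ge0$. The next
two lemmas are standard.

\begin{lem}\label{lem:lfp}
$\Prob(\cdot,T)$ is the least nonnegative measurable solution of
\begin{equation}\label{eq:system}
f=1\ \text{ on }T,\qquad f=Kf\ \text{ outside }T .
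\end{equation}
\end{lem}

\begin{proof}
Put $Jf=\one_T+\one_{\bS\setminus T}\,Kf$. By \eqref{eq:markov}, $J^n0$ is the
probability that one of $\xi_0,\dots,\xi_{n-1}$ lies in $T$. So $J^n0$ increases
to $\Prob(\cdot,T)$, which is a fixed point of $J$ by monotone convergence. Any
fixed point $f\ge0$ satisfies $f=J^nf\ge J^n0$.
\end{proof}

\begin{lem}\label{lem:io}
Let $A$ be measurable and $\Prob(\xi,T)\ge\varepsilon>0$ for all $\xi\in A$.
Almost surely, if $A$ is visited infinitely often, then so is $T$.
\end{lem}

\begin{proof}
Fix $m$, and let $D$ be the event that $\xi_k\notin T$ for all $k\ge m$.
L\'evy's zero--one law \cite[\S14.2]{Wil91} says that
$\Pr(D\mid\xi_0,\dots,\xi_n)\to\one_D$ almost surely. By the Markov property,
this conditional probability is at most $1-\varepsilon$ whenever $n\ge m$ and
$\xi_n\in A$. So almost surely $D$ fails if $A$ is visited infinitely often.
This holds for each of the countably many $m$.
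\end{proof}

\section{The Product and Its Embedded Process}\label{sec:product}

\subsection{The product and measurability}

The \emph{locations} of $\mC\otimes\mA$ are the pairs $\ell=\loc{s,q}$, with
$E(\ell)=E(s)$ and $\ell_0=\loc{s_0,q_0}$. Its \emph{states} are the pairs
$\xi=(\ell,\eta)$, and $\bS$ is the set of states with its Borel
$\sigma$-algebra. For $t>0$ and $s'\in S$ put
\[
\jump(\xi,t,s')=\big(\loc{s',q'},(\eta+t)[X:=0]\big),
\]
where $q\xrightarrow{L(s),g,X}q'$ is the edge enabled at $\eta+t$. This map is
Borel, because there are finitely many edges and guards are Borel sets. The
\emph{run} from $\xi$ on a path $\rho\in\Paths(s)$ is obtained by applying
$\jump$ with $(t_0,s_1),(t_1,s_2),\dots$ in turn. If its locations are
$\ell_0\ell_1\cdots$, we call $\ell_0t_0\ell_1t_1\cdots$ the \emph{lift} of
$\rho$.

In \cite{CHKM11} the product is given its own measure
$\Pr^{\mC\otimes\mA}$ on such sequences. The cylinder set
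$C(\ell_0,I_0,\dots,\ell_n)$, with $\ell_i=\loc{s_i,q_i}$, has measure
$p_0(\vec0)$, where $p_n=1$ and
\[
p_i(\eta)=\bP(s_i,s_{i+1})\sum_{q_i\xrightarrow{L(s_i),g,X}q_{i+1}}
\int_{I_i}E(s_i)e^{-E(s_i)t}\,\one_g(\eta+t)\,
p_{i+1}\big((\eta+t)[X:=0]\big)\,dt .
\]
Let $\Acc$ be the set of sequences whose $Q$-components satisfy the acceptance
condition.

\begin{lem}\label{lem:meas}
$\Paths^{\mC}(\mA)$ is measurable, and
$\Pr^{\mC}(\Paths^{\mC}(\mA))=\Pr^{\mC\otimes\mA}(\Acc)$.
\end{lem}

\begin{proof}
Since $\jump$ is Borel, each state of the run from $(\ell_0,\vec0)$ is a
measurable function of $\rho$, and so is the lift. The set $\Acc$ is a countable
Boolean combination of events $\{q_i=q\}$, and $\Paths^{\mC}(\mA)$ is its
preimage under the lift. By \eqref{eq:first}, the probability that the lift
from $(\ell_i,\eta)$ lies in $C(\ell_i,I_i,\dots,\ell_n)$ obeys the recursion
defining $p_i(\eta)$. Hence $\Pr^{\mC\otimes\mA}$ is the image of $\Pr^{\mC}$
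under the lift.
\end{proof}

\subsection{The region graph}

Let $c_x$ be the largest constant compared with clock $x$ (or $0$ if there is
none), and let $c=\max_xc_x$. Call $x$ \emph{active} in $\eta$ if
$\eta(x)<c_x$. Two valuations lie in the same \emph{region} if they have the
same active clocks, and these have the same integer parts and the same weak
ordering of fractional parts. These are the regions of \cite{AD94} with each
boundary region merged into its time successor, as prescribed in
\cite[\S3.4]{CHKM11}. Let $\top$ be the region with no active clock. Let
$\flat(\eta)$ be the least $t>0$ at which an active clock reaches an integer,
with $\flat=\infty$ on $\top$. For $\eta$ in a region $\Theta$ we use three
facts.
\begin{enumerate}
\item[(R1)] $\flat(\eta)>0$, and $\eta+t\in\Theta$ for $0\le t<\flat(\eta)$. If
$\Theta\ne\top$, then $\eta+\flat(\eta)$ lies in a region $\Theta^+$ that
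depends only on $\Theta$. Repeating this step leads to $\top$ after finitely
many steps of total duration at most $c$.
\item[(R2)] For $0<t<\flat(\eta)$, the guards satisfied by $\eta+t$ depend only
on $\Theta$. The region $\Theta[X]$ of $(\eta+t)[X:=0]$ depends only on $\Theta$
and $X$.
\item[(R3)] Call valuations \emph{similar} if they agree after each clock $x$ is
truncated at $c_x$. Similar valuations have the same region and the same
$\flat$, satisfy the same guards after any positive delay, and stay similar
under delays and resets.
\end{enumerate}
For (R1), each step takes the active clocks of largest fractional part to the
next integer and preserves the order of the others, and $\top$ is entered when
the last active clock $x$ reaches $c_x$. For (R2), at such a time $t$ no active
clock is an integer and every inactive clock $x$ exceeds $c_x$. Fact (R3) holds
because a clock with value at least $c_x$ is inactive, and exceeds $c_x$ after
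any positive delay.

\begin{defi}[Region graph]
The vertices of $\mG$ are the pairs $v=(\ell,\Theta)$. Each is identified with
the set of states $\{\ell\}\times\Theta$, and $v_0$ is the vertex containing
$(\ell_0,\vec0)$. A vertex $v=(\loc{s,q},\Theta)$ has
\begin{itemize}
\item a \emph{delay edge} to $(\loc{s,q},\Theta^+)$, if $\Theta\neq\top$;
\item a \emph{Markovian edge} $v\medge(\loc{s',q'},\Theta[X])$ for each $s'$ with
$p=\bP(s,s')>0$, where $q\xrightarrow{L(s),g,X}q'$ is the edge enabled at the
valuations $\eta+t$ of (R2).
\end{itemize}
\end{defi}

In the PDP of \cite{CHKM11} the clocks advance at unit speed, a Markovian edge
fires at rate $p\,E(\ell)$, and the delay edge is taken when the region is
left. Its \emph{embedded process} $\mD$ records the state after each edge.
Thus $\mD$ is the Markov process on $\bS$ with kernel
\begin{equation}\label{eq:kernel}
\begin{split}
(Kf)(\ell,\eta)={}&e^{-E(\ell)\flat(\eta)}\,f\big(\ell,\eta+\flat(\eta)\big)\\
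&+\sum_{v\medge v'}p\int_0^{\flat(\eta)}E(\ell)e^{-E(\ell)t}\,
f\big(\ell',(\eta+t)[X:=0]\big)\,dt .
\end{split}
\end{equation}
Here $v$ is the vertex containing $(\ell,\eta)$, $\ell'$ is the location of
$v'$, and the first summand is absent if $\flat(\eta)=\infty$. From now on
$\Prob$ refers to $\mD$. With this kernel, \eqref{eq:system} is the system of
Volterra integral equations of \cite[\S4.1]{CHKM11}.

\begin{rem}[Exit rates]\label{rem:rate}
Definition 3.11 of \cite{CHKM11} gives rate $0$ to vertices without Markovian
edges. A complete DTA has no such vertices. For an incomplete DTA their rate
has to be $E(\ell)$, which is also the value used in the calculation proving
Theorem 4.3 there. To see this, take a one-state CTMC with rate $r$ and a DTA
whose only edge leads to an accepting location under the guard $x>1$. The
acceptance probability is $e^{-r}$, but rate $0$ on the region $[0,1)$ would
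give $1$. Our sink vertices have reachability probability $0$, and deleting
them leaves the system of \cite{CHKM11} with the corrected rates.
\end{rem}

\subsection{Cutting paths at region boundaries}

Consider a state $\xi=(\ell,\eta)$ with $\ell=\loc{s,q}$ and a path
$\rho=s\,t\,\rho'$, where $\rho'$ starts in $s'$. We advance to the next region
change or the next jump, whichever comes first, and keep the unused part of
the path:
\[
\cut(\xi,\rho)=
\begin{cases}
\big((\ell,\eta+\flat(\eta)),\ s\,(t-\flat(\eta))\,\rho'\big)
 &\text{if }t>\flat(\eta),\\[2pt]
\big(\jump(\xi,t,s'),\ \rho'\big)&\text{if }t\le\flat(\eta).
\end{cases}
\]
This is a measurable map from such pairs to such pairs. Put
$(\xi_n,\rho_n)=\cut^n(\xi,\rho)$, and write $\Pr_\xi$ and $\Ex_\xi$ when $\rho$
is drawn according to $\Pr_s$.

\begin{lem}[Cutting lemma]\label{lem:cut}\leavevmode
\begin{enumerate}
\item[(a)] For every $\rho$, the locations of $\xi_0\xi_1\cdots$ are those of the
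run from $\xi$ on $\rho$, in order, each repeated a finite positive number of
times.
\item[(b)] The sequence $\xi_0\xi_1\cdots$ is a Markov process with kernel $K$.
\item[(c)] If $\eta\in\top$, the vertices of $\xi_0\xi_1\cdots$ depend on $\ell$
and $\rho$, but not on $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A step of the first kind preserves $\ell$, $\eta+t$ and $\rho'$, so it does
not affect the next jump. By (R1), only finitely many such steps occur in a
row.

(b) Let $h\ge0$ be a measurable function of pairs. Put
$H(\xi)=\Ex_\xi[h(\xi,\rho)]$, which is measurable by Tonelli's theorem. We
claim that
\begin{equation}\label{eq:key}
\Ex_\xi\big[h(\cut(\xi,\rho))\big]=(KH)(\xi).
\end{equation}
Write $\lambda=E(s)$ and $b=\flat(\eta)$. Expand the left side by
\eqref{eq:first} and split the integral at $b$. The part $t\le b$ is
\[
\sum_{s'}\bP(s,s')\int_0^b\lambda e^{-\lambda t}\,
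H\big(\jump(\xi,t,s')\big)\,dt ,
\]
which by (R2) is the second summand of $(KH)(\xi)$. If $b<\infty$, the
substitution $t=b+u$ turns the part $t>b$ into
\[
e^{-\lambda b}\sum_{s'}\bP(s,s')\int_0^\infty\lambda e^{-\lambda u}\,
\Ex_{s'}\big[h\big((\ell,\eta+b),\,s\,u\,\rho'\big)\big]\,du
=e^{-\lambda b}H(\ell,\eta+b),
\]
by \eqref{eq:first} again. This is the first summand, so \eqref{eq:key} holds.
Taking for $h$ the indicator of $\{\xi_0\in A_1,\dots,\xi_{n-1}\in A_n\}$ turns
\eqref{eq:key} into \eqref{eq:markov}.

(c) All valuations in $\top$ are similar. By (R3), $\cut$ maps similar
valuations, with a common location and path, to similar valuations with a
common location and path.
\end{proof}

\section{Verifying Finite Acceptance Conditions}\label{sec:fin}

\subsection{Any number of clocks}

Let $V_F$ be the union of the vertices whose DTA location lies in $Q_F$.

\begin{thm}\label{thm:fin}
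For every CTMC $\mC$ and every DTA $\mA$ with finite acceptance,
\[
{\Pr}^{\mC}\big(\Paths^{\mC}(\mA)\big)={\Pr}^{\mC\otimes\mA}(\Acc)
=\Prob\big((\ell_0,\vec0),V_F\big).
\]
This is the value at $(\ell_0,\vec0)$ of the least nonnegative solution of the
Volterra system \eqref{eq:system}, \eqref{eq:kernel} with $T=V_F$.
\end{thm}

\begin{proof}
The first equality is Lemma~\ref{lem:meas}. Cut $\rho$ starting from
$(\ell_0,\vec0)$. By Lemma~\ref{lem:cut}(a), $\rho$ is accepted if and only if
some $\xi_n$ lies in $V_F$. By Lemma~\ref{lem:cut}(b), this event has
probability $\Prob((\ell_0,\vec0),V_F)$. The last claim is Lemma~\ref{lem:lfp}.
\end{proof}

\subsection{A single clock}

Suppose that there is one clock, and let $0=c_0<\dots<c_m$ list $0$ and the
constants of $\mA$. The intervals $\Theta_i=[c_i,c_{i+1})$ for $i<m$ and
$\Theta_m=\top=[c_m,\infty)$ satisfy (R1)--(R3), with $\flat$ the distance to
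the right endpoint. Nothing else about regions was used, so we may take these
intervals as the regions. Put $\Delta_i=c_{i+1}-c_i$.

We index vectors and matrices by the locations of the product. Let
$\bP_i(\ell,\ell')$ and $\bB_i(\ell,\ell')$ be the probabilities of a Markovian
edge from $(\ell,\Theta_i)$ to location $\ell'$, without and with a reset
respectively. Let $\bE$ be the diagonal matrix of exit rates. In all these
matrices, set the rows of accepting locations to zero, and let $\one_F$ be the
indicator vector of these locations. For $i<m$ define
\[
\bQ_i=\begin{pmatrix}\bE\bP_i-\bE&\bE\bB_i\\0&0\end{pmatrix},\qquad
e^{\Delta_i\bQ_i}=\begin{pmatrix}\Pi_i&\bar\Pi_i\\0&I\end{pmatrix}.
\]
Here $\bQ_i$ generates a CTMC that is absorbed at the first reset, so $\Pi_i$
and $\bar\Pi_i$ consist of transient probabilities. The following is
\cite[Theorem 4.9]{CHKM11}, together with the choice of solution.

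\begin{thm}\label{thm:one}
The vectors $U_i=\big(\Prob((\ell,c_i),V_F)\big)_\ell$ form the least
nonnegative solution of
\[
U_i=\Pi_iU_{i+1}+\bar\Pi_iU_0\quad(i<m),\qquad
U_m=\bP_mU_m+\bB_mU_0+\one_F .
\]
\end{thm}

\begin{proof}
Let $f$ be a bounded measurable function on $\bS$ that does not depend on the
clock value in $\top$. Put $u_i(y)=f(\cdot,c_i+y)$ and $W_i=u_i(0)$. On $\top$,
the system \eqref{eq:system} says $W_m=\bP_mW_m+\bB_mW_0+\one_F$. Given this,
the rest of the system says that for $i<m$ and $0\le y<\Delta_i$,
\[
e^{-y\bE}u_i(y)=e^{-\Delta_i\bE}W_{i+1}
+\int_y^{\Delta_i}e^{-z\bE}\,\bE\big(\bP_iu_i(z)+\bB_iW_0\big)\,dz .
\]
A solution $u_i$ is continuous, hence differentiable. So this equation is
equivalent to $u_i'=-(\bE\bP_i-\bE)u_i-\bE\bB_iW_0$ with $u_i(y)\to W_{i+1}$ as
$y\uparrow\Delta_i$, that is, to
\begin{equation}\label{eq:exp}
\begin{pmatrix}u_i(y)\\W_0\end{pmatrix}
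=e^{(\Delta_i-y)\bQ_i}\begin{pmatrix}W_{i+1}\\W_0\end{pmatrix}.
\end{equation}
By Lemmas~\ref{lem:lfp} and~\ref{lem:cut}(c) this applies to
$f=\Prob(\cdot,V_F)$, and $y=0$ gives the linear equations. Conversely, any
nonnegative solution $(W_i)$ of the linear equations extends by \eqref{eq:exp}
and $u_m\equiv W_m$ to a nonnegative solution of \eqref{eq:system}. Hence
$W_i\ge U_i$ by Lemma~\ref{lem:lfp}.
\end{proof}

\section{Verifying Muller Acceptance Conditions}\label{sec:muller}

A \emph{BSCC} of $\mG$ is a nonempty strongly connected set of vertices that no
edge leaves. It is \emph{accepting} if the set of DTA locations occurring in it
belongs to $Q_\mF$. Let $U$ be the union of the accepting BSCCs. The next two
lemmas do not depend on the acceptance condition.

\begin{lem}\label{lem:edges}
Almost surely $\mD$ moves along edges of $\mG$. From every state of a vertex
$v$, it follows each finite path of $\mG$ from $v$ with positive probability.
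\end{lem}

\begin{proof}
By (R1) and (R2), each term of \eqref{eq:kernel} is concentrated on the target
of its edge. Each term has positive mass, since $E(\ell)>0$ and
$\flat(\eta)>0$, and since $\flat(\eta)<\infty$ if there is a delay edge. Now use
induction on the length of the path: a strictly positive function has a
positive integral over a set of positive measure.
\end{proof}

\begin{lem}\label{lem:bscc}
Almost surely, the set $\Inf$ of vertices that $\mD$ visits infinitely often is
a BSCC.
\end{lem}

\begin{proof}
Let $R_\ell$ be the set of vertices reachable from $(\ell,\top)$, including
$(\ell,\top)$ itself, and let $w\in R_\ell$. By Lemmas~\ref{lem:cut}(c)
and~\ref{lem:edges}, $w$ is reached from all states of $(\ell,\top)$ with one and
the same probability $\delta>0$. From any state $(\ell,\eta)$, the process
follows delay edges to $(\ell,\top)$ with probability at least $e^{-E(\ell)c}$,
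by (R1). Hence
\[
\Prob\big((\ell,\eta),w\big)\ge e^{-E(\ell)c}\,\delta\qquad\text{for all }\eta .
\]
Apply Lemma~\ref{lem:io} to the finitely many pairs $(\ell,w)$. Almost surely,
$R_\ell\subseteq\Inf$ for every location $\ell$ that occurs infinitely often.

Take an outcome that has this property and moves along edges of $\mG$. Some
location $\ell$ occurs infinitely often, so $R_\ell\subseteq\Inf$. In particular
the process enters $R_\ell$, which no edge leaves. Thus $\Inf=R_\ell$. This set
is strongly connected, because a single path of $\mG$ visits each of its
vertices infinitely often.
\end{proof}

\begin{thm}\label{thm:muller}
For every CTMC $\mC$ and every DTA $\mA$ with Muller acceptance,
\[
{\Pr}^{\mC}\big(\Paths^{\mC}(\mA)\big)={\Pr}^{\mC\otimes\mA}(\Acc)
=\Prob\big((\ell_0,\vec0),U\big).
\]
This is the value at $(\ell_0,\vec0)$ of the least nonnegative solution of the
Volterra system \eqref{eq:system}, \eqref{eq:kernel} with $T=U$.
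\end{thm}

\begin{proof}
Cut $\rho$ starting from $(\ell_0,\vec0)$. By Lemma~\ref{lem:cut}(b) the result
is $\mD$. By Lemma~\ref{lem:cut}(a), the DTA locations that occur infinitely
often in the run on $\rho$ are those occurring in $\Inf$. So by
Lemma~\ref{lem:bscc}, almost surely $\rho$ is accepted if and only if $\Inf$ is
an accepting BSCC. Since distinct BSCCs are disjoint and none is ever left,
this almost surely happens exactly when $U$ is entered. Lemmas~\ref{lem:meas}
and~\ref{lem:lfp} give the remaining claims.
\end{proof}

\begin{rem}[Accepting components]\label{rem:muller}
Definition 5.1 of \cite{CHKM11} asks only that the locations of a BSCC be
contained in a member of the acceptance family. Equality is needed. If all
edges lead to $q_1\neq q_0$ and $Q_\mF=\{\{q_0,q_1\}\}$, then no path is
accepted, although every BSCC has the location set
$\{q_1\}\subseteq\{q_0,q_1\}$.
\end{rem}

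\subsection*{Qualitative verification}
Whether the acceptance probability is positive, or equal to one, can be read
off the graph $\mG$, as stated in \cite[Proposition 5.5]{CHKM11}.

\begin{prop}
Let $T=V_F$ under finite acceptance and $T=U$ under Muller acceptance.
\begin{enumerate}
\item $\Pr^{\mC}(\Paths^{\mC}(\mA))>0$ if and only if $T$ is reachable from $v_0$.
\item $\Pr^{\mC}(\Paths^{\mC}(\mA))=1$ if and only if $T$ is reachable from the
last vertex of every finite path that starts in $v_0$ and avoids $T$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorems~\ref{thm:fin} and~\ref{thm:muller}, the probability is that of
reaching $T$ in $\mD$. Lemma~\ref{lem:edges} gives (1) and the ``only if'' part
of (2). If the probability is below $1$, then by Lemmas~\ref{lem:edges}
and~\ref{lem:bscc} some infinite path from $v_0$ avoids $T$ and visits all
vertices of a BSCC. From these vertices $T$ is unreachable.
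\end{proof}

\section{Conclusion}\label{sec:concl}

The embedded process of Chen, Han, Katoen and Mereacre is a path of the CTMC,
cut where the clocks change region. Once this is checked by the one-step
identity \eqref{eq:key}, finite acceptance is a reachability event, and the
integral equations are the usual equations for such an event. Muller acceptance
needs in addition only that a long sojourn erases the clock values.

The exponential law is essential for \eqref{eq:key}. For other delay
distributions, the state at a cut would also have to record the time already
spent in the current state of the chain.

\end{document}
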